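\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}^{d-1}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of the Hilbert transform formula for radiation fields of free waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shen and Wei proved that in even dimensions the future radiation profile of a finite-energy free wave is the Hilbert transform of the past one, up to a sign and a reflection. We give an elementary proof, which covers all dimensions $d\geq 2$ at once, by checking the formula on the translates of one explicit solution. The same calculation also proves that radiation fields exist, and leads to a short classification of radial weakly non-radiative solutions.
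\end{abstract}

\section{Introduction}

\subsection{Background and topics}

Let $d\geq 2$ and $\mu=(d-1)/2$. By a free wave we mean a real or complex solution of
\[
 \partial_t^2 u-\Delta u=0 \quad\hbox{in }\Rm^d\times\Rm,\qquad
 (u,\partial_t u)|_{t=0}=(u_0,u_1)\in \dot H^1\times L^2(\Rm^d).
\]
Its energy $\|\nabla_{x,t}u(\cdot,t)\|_{L^2}^2=\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2$ is conserved, and for large $|t|$ most of it lies near the sphere $|x|=|t|$. The topic of this work is the relation between the shape of the wave near this sphere in the far past and in the far future.

\paragraph{Radiation field} In order to follow the wave we use the coordinate $s=|x|-|t|$. Define an isometry $\mathbf{A}(t)$ from $L^2(\Rm^d)$ into $L^2(\Rm\times\Sm)$ by
\[
 (\mathbf{A}(t)f)(s,\theta)=
 \left\{\begin{array}{ll} r^{\mu}f(r\theta), & r=s+|t|>0;\\ 0, & s+|t|\leq 0.\end{array}\right.
\]
The following classical result says that $r^\mu\partial_t u(r\theta,t)\approx G_\pm(r\mp t,\theta)$ as $t\to\pm\infty$. It originates with Friedlander \cite{F1,F2}; see also Duyckaerts--Kenig--Merle \cite{DKM2} and Katayama \cite{Kat}.

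\begin{theorem}[Radiation field]\label{radiation}
For every free wave $u$ there are $G_\pm\in L^2(\Rm\times\Sm)$ such that, in the $L^2$ sense,
\begin{equation}\label{profile}
 \lim_{t\to\pm\infty}\mathbf{A}(t)\partial_t u(\cdot,t)=G_\pm,\qquad
 \lim_{t\to\pm\infty}\mathbf{A}(t)\nabla u(\cdot,t)=\mp\theta\, G_\pm .
\end{equation}
If we write $G_\pm=\mathbf{T}_\pm(u_0,u_1)$, then $\sqrt2\,\mathbf{T}_\pm:\dot H^1\times L^2\to L^2(\Rm\times\Sm)$ are unitary.
\end{theorem}

\paragraph{Channel of energy} The radiation profiles $G_\pm$ measure the energy which stays outside a light cone. Indeed \eqref{profile} gives
\begin{equation}\label{exterior}
 \lim_{t\to\pm\infty}\int_{|x|>R+|t|}|\nabla_{x,t}u(x,t)|^2dx
 =2\int_R^\infty\int_{\Sm}|G_\pm(s,\theta)|^2d\theta ds.
\end{equation}
When both limits vanish, $u$ is called $R$-weakly non-radiative. To describe such solutions, or to bound the two limits from below, one needs to know how $G_-$ determines $G_+$.

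\paragraph{Earlier proofs} In odd dimensions $G_+$ is a reflection of $G_-$ up to a sign, see Duyckaerts--Kenig--Merle \cite{DKM1}. The even-dimensional theory goes back to Lax--Phillips \cite{LP}, in the language of translation representations. Li--Shen--Wei \cite{LSW} showed that in this case $\mathbf{T}_+\mathbf{T}_-^{-1}$ is a reflected Hilbert transform up to a sign. We know of three ways to reach this result.
\begin{itemize}
 \item Li--Shen--Wei insert approximate data into the solution formula of the Cauchy problem and pass to the limit, which gives $\mathbf{T}_-^{-1}$ as an integral. They then find $G_+$ by a second asymptotic analysis, splitting this integral and taking a double limit.
 \item C\^ote--Laurent \cite[Theorem 1.1 and Lemma 2.1]{CL} compute the profile from the Fourier transform of the data. They use stationary phase on the sphere with a uniform remainder, and then upgrade the pointwise expansion to $L^2$ convergence. The formula becomes an identity between multipliers.
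 \item One may start from the expression of the profiles as fractional derivatives of Radon transforms of the data. This is derived from the fundamental solution, see H\"ormander \cite[Section 6.2]{H2} and Katayama \cite{Kat}.
\end{itemize}
In each case the main work is the asymptotic analysis of an integral representing a general solution.

\subsection{Main idea}

This analysis can be avoided. Both sides of the formula depend linearly and continuously on the data, so we are free to choose the solutions on which to test it. We choose
\[
 v(x,t)=\left(|x|^2-(t-i)^2\right)^{-\mu}.
\]
The proof consists of three observations.
\begin{itemize}
 \item[(a)] The profiles of $v$ can be read off from its definition. Up to a common constant they are $\pm(s\pm i)^{-\mu-1}$.
 \item[(b)] The initial velocity of $v$ is a multiple of the Poisson kernel, whose Fourier transform has no zeros. As a result, the spatial translates of $v$ and $\bar v$ span a dense subspace of the energy space.
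 \item[(c)] Reflection turns the past profile of $v$ into $i^{d-1}$ times the future one, while the Hilbert transform multiplies the past profile by $i$.
\end{itemize}
The ingredients are not new. The function $v$ is a well-known complex-source solution, see Visser \cite{V}. In dimension $3$, Kaiser \cite{Kai} expands free waves in complex translates of its time derivatives. The limit in (a) exploits homogeneity in the way H\"ormander \cite[Section 6.2]{H2} does for the fundamental solution, and (b) is the argument of Wiener's $L^2$ Tauberian theorem \cite{W}. Our contribution is to combine them into a proof of the formula, which we have not seen done elsewhere.

\subsection{Main results}

Let $\Hil$ be the Hilbert transform in the variable $s$,
\[
 (\Hil G)(s,\theta)=\hbox{p.v.}\,\frac1\pi\int_{-\infty}^{\infty}\frac{G(\tau,\theta)}{s-\tau}\,d\tau .
\]
We prove the main theorem of \cite{LSW} together with its odd-dimensional counterpart.

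\begin{theorem}[Li--Shen--Wei \cite{LSW}]\label{main}
Let $d\geq2$. The radiation profiles of every finite-energy free wave satisfy
\begin{equation}\label{formula}
 G_+(s,\theta)=\left((-\Hil)^{d-1}G_-\right)(-s,-\theta).
\end{equation}
Since $\Hil^2=-1$, this means
\[
 G_+(s,\theta)=\left\{\begin{array}{ll}
 (-1)^{d/2}(\Hil G_-)(-s,-\theta), & d\hbox{ even};\\[1mm]
 (-1)^{(d-1)/2}G_-(-s,-\theta), & d\hbox{ odd}.\end{array}\right.
\]
\end{theorem}

\begin{remark}
Besides energy conservation and basic $L^2$ Fourier analysis, the proof uses two explicit integrals: the Fourier transform of the Poisson kernel and Euler's Gamma integral. From Theorem \ref{radiation} it takes only the first limit in \eqref{profile}, which is the definition of $G_\pm$. We prove Theorem \ref{radiation} as well, so that no result on radiation fields is assumed.
\end{remark}

\paragraph{An application to channels of energy} We also recover the classification of radial weakly non-radiative solutions, by an argument which does not distinguish odd and even dimensions. The result is due to Kenig--Lawrie--Liu--Schlag \cite{KLLS} for odd $d$ and to Li--Shen--Wei \cite{LSW} for even $d$. Non-radial versions can be found in \cite{CL,LSWW}.

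\begin{proposition}[\cite{KLLS,LSW}]\label{nonrad}
Let $d\geq2$ and $R>0$. A radial free wave is $R$-weakly non-radiative exactly when its data agree, for $r=|x|>R$, with a linear combination of the pairs
\[
 (r^{2k-d},0),\quad 1\leq k\leq\frac{d+1}{4};\qquad\qquad
 (0,r^{2k-d}),\quad 1\leq k\leq\frac{d-1}{4}\qquad (k\in\mathbb{N}).
\]
\end{proposition}

\paragraph{Structure of this work} Section 2 contains observations (a) and (b). Section 3 contains (c) and completes the proof of Theorem \ref{main}. The last two sections are supplements: we prove Theorem \ref{radiation} in Section 4 and Proposition \ref{nonrad} in Section 5.

\paragraph{Notations} Elements of $\dot H^1$ are taken modulo constants, and $\nabla_{x,t}u=(\nabla u,\partial_t u)$. Complex powers always refer to the principal branch on $\mathbb{C}\setminus(-\infty,0]$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$. For a function $G(s,\theta)$ we write $\hat G(\nu,\theta)$ for the transform in $s$ alone. The symbol of $\Hil$ is then $-i\sgn\nu$.

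\section{A Family of Explicit Free Waves}

Given $a\in\Rm^d$, we put
\[
 v_a(x,t)=q^{-\mu},\qquad q=|x-a|^2-(t-i)^2 .
\]
We have $\operatorname{Im}q=2t$, and $q\geq1$ when $t=0$. Thus $q$ avoids $(-\infty,0]$ and $v_a$ is smooth, with
\begin{equation}\label{gradient}
 \nabla_{x,t}v_a=2\mu\, q^{-\mu-1}\,(a-x,\;t-i).
\end{equation}
One more differentiation gives
\[
 \partial_t^2v_a-\Delta v_a=2\mu\left[(d+1)-2(\mu+1)\right]q^{-\mu-1}=0.
\]
For bounded $t$, \eqref{gradient} is $O(|x|^{-d})$ as $|x|\to\infty$. Hence $v_a$ is a finite-energy free wave.

\subsection{Limits along light rays}

\begin{lemma}\label{limit}
At each point $(s,\theta)$, the function $\mathbf{A}(t)\nabla_{x,t}v_a(\cdot,t)$ converges to $(\mp\theta g^a_\pm,\,g^a_\pm)$ as $t\to\pm\infty$, where
\[
 g^a_\pm(s,\theta)=\pm c\,(s-a\cdot\theta\pm i)^{-\mu-1},\qquad c=2^{-\mu}\mu .
\]
\end{lemma}
\begin{proof}
Let $x=r\theta$ with $r=s+|t|$. Since $t/r\to\pm1$, we have
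\[
 \frac{q}{2r}=s\,\frac{r+|t|}{2r}-a\cdot\theta+i\,\frac tr+\frac{1+|a|^2}{2r}
 \;\longrightarrow\; s-a\cdot\theta\pm i .
\]
This point is not on the branch cut. We may therefore pass to the limit in \eqref{gradient}, written in the form
\[
 r^\mu\nabla_{x,t}v_a=c\left(\frac{q}{2r}\right)^{-\mu-1}\left(\frac ar-\theta,\;\frac{t-i}{r}\right).\qedhere
\]
\end{proof}

\subsection{Density}

\begin{lemma}\label{dense}
The initial data of the waves $v_a$ and $\bar v_a$, $a\in\Rm^d$, span a dense subspace of $\dot H^1\times L^2$.
\end{lemma}
\begin{proof}
The data of $v_a$ and $\bar v_a$ are the translates by $a$ of $(\varphi,-i\psi)$ and $(\varphi,i\psi)$ respectively, where
\[
 \varphi=(1+|x|^2)^{-\mu},\qquad \psi=2\mu(1+|x|^2)^{-\frac{d+1}{2}},\qquad \nabla\varphi=-x\psi .
\]
The function $\psi$ is a multiple of the Poisson kernel, so that (see \cite[Chapter I, Theorem 1.14]{SW})
\begin{equation}\label{poisson}
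 \hat\psi=Ke^{-|\xi|},\qquad
 \widehat{\nabla\varphi}=-i\nabla\hat\psi=iK\frac{\xi}{|\xi|}e^{-|\xi|},\qquad
 K=\frac{2\pi^{\mu+1}}{\Gamma(\mu)} .
\end{equation}
Suppose that $(u_0,u_1)$ is orthogonal to all these data. Then it is orthogonal to all translates of $(\varphi,0)$ and of $(0,\psi)$. By Plancherel's theorem,
\[
 \int_{\Rm^d}e^{ia\cdot\xi}\,e^{-|\xi|}\,\frac{\xi}{|\xi|}\cdot\widehat{\nabla u_0}(\xi)\,d\xi
 =\int_{\Rm^d}e^{ia\cdot\xi}\,e^{-|\xi|}\,\hat u_1(\xi)\,d\xi=0,\qquad a\in\Rm^d .
\]
The Fourier transform is injective on $L^1$, so $\xi\cdot\widehat{\nabla u_0}=0$ and $\hat u_1=0$. Since $\widehat{\nabla u_0}(\xi)$ is parallel to $\xi$, we obtain $\nabla u_0=0$ and $u_1=0$.
\end{proof}

\section{From Past Profile to Future Profile}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{profile} and energy conservation,
\[
 \|G_\pm\|_{L^2}=\lim_{t\to\pm\infty}\|\partial_tu(\cdot,t)\|_{L^2}\leq\|(u_0,u_1)\|_{\dot H^1\times L^2}.
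\]
Thus both sides of \eqref{formula} are bounded linear functions of the data. Both commute with complex conjugation, because $\Hil$ has a real kernel. By Lemma \ref{dense} it suffices to consider $u=v_a$. In this case $G_\pm=g_\pm^a$ by Lemma \ref{limit}, since an $L^2$ limit and a pointwise limit agree almost everywhere.

We first apply the Hilbert transform. Euler's integral $\Gamma(\mu+1)w^{-\mu-1}=\int_0^\infty\lambda^\mu e^{-\lambda w}d\lambda$, with $w=1+i(s-a\cdot\theta)$, gives
\begin{equation}\label{euler}
 g_-^a(s,\theta)=\gamma\int_0^\infty\lambda^\mu e^{-\lambda+i\lambda a\cdot\theta}\,e^{-i\lambda s}\,d\lambda,
 \qquad \gamma=-\frac{e^{i\pi(\mu+1)/2}}{2^\mu\,\Gamma(\mu)} .
\end{equation}
Only negative frequencies occur, hence $\Hil g_-^a=i\,g_-^a$.

Next we reflect. The point $z=s-a\cdot\theta+i$ is in the upper half-plane, so $\arg(-z)=\arg z-\pi$ and
\[
 g_-^a(-s,-\theta)=-c\,(-z)^{-\mu-1}=e^{i\pi\mu}\,c\,z^{-\mu-1}=i^{\,d-1}g_+^a(s,\theta).
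\]
Combining the two identities we obtain
\[
 \left((-\Hil)^{d-1}g_-^a\right)(-s,-\theta)=(-i)^{d-1}\,i^{\,d-1}g_+^a(s,\theta)=g_+^a(s,\theta).\qedhere
\]
\end{proof}

\section{Existence of Radiation Fields}

Section 2 and the identity \eqref{euler} do not depend on Theorem \ref{radiation}. We now deduce that theorem from them.

\begin{proof}[Proof of Theorem \ref{radiation}]
Fix $a$ and let $x=r\theta$ with $r=s+|t|>0$. The factorization $q=(|x-a|-t+i)(|x-a|+t-i)$ shows that
\[
 |q|\gtrsim_a(1+|s|)(1+r+|t|).
\]
Thus \eqref{gradient} gives $r^\mu|\nabla_{x,t}v_a|\lesssim_a(1+|s|)^{-\mu-1}$, uniformly in $t$. By dominated convergence the limits in Lemma \ref{limit} hold in $L^2$. This proves \eqref{profile} for linear combinations of the waves $v_a$ and $\bar v_a$.

The maps $(u_0,u_1)\mapsto\mathbf{A}(t)\nabla_{x,t}u(\cdot,t)$ are isometries, so Lemma \ref{dense} extends \eqref{profile} to all free waves. Taking norms in \eqref{profile}, we see that $\sqrt2\,\mathbf{T}_\pm$ are isometries too. In particular their ranges are closed.

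Finally, let $G$ be orthogonal to the range of $\mathbf{T}_-$. Pairing $G$ with \eqref{euler} we find
\[
 \int_{\Sm}\int_0^\infty \hat G(-\lambda,\theta)\,\lambda^\mu e^{-\lambda}\,e^{-ia\cdot\lambda\theta}\,d\lambda d\theta=0,\qquad a\in\Rm^d .
\]
The left hand side is the Fourier transform of the function $\lambda\theta\mapsto\lambda^{-\mu}e^{-\lambda}\hat G(-\lambda,\theta)$, which is in $L^1(\Rm^d)$ by the Cauchy--Schwarz inequality. Hence $\hat G(\nu,\theta)=0$ for $\nu<0$. The range is invariant under conjugation, so the same holds for $\bar G$, and $G=0$. Therefore $\mathbf{T}_-$ is onto. So is $\mathbf{T}_+$, because time reversal gives $\mathbf{T}_+(u_0,u_1)=-\mathbf{T}_-(u_0,-u_1)$.
\end{proof}

\section{Classification of Radial Non-radiative Solutions}

\subsection{From initial data to radiation profiles}

The Fourier description of the profiles, due to C\^ote--Laurent \cite{CL}, can be verified on the same family.

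\begin{lemma}\label{fourier}
Let $F(\nu,\theta)=\hat u_1(\nu\theta)+\theta\cdot\widehat{\nabla u_0}(\nu\theta)$. Then
\[
 \hat G_-(\nu,\theta)=\frac{(-i\nu)^\mu}{2(2\pi)^\mu}F(\nu,\theta),\qquad
 \hat G_+(-\nu,-\theta)=\frac{(i\nu)^\mu}{2(2\pi)^\mu}F(\nu,\theta).
\]
\end{lemma}
\begin{proof}
Both sides of the first identity are bounded linear maps from $\dot H^1\times L^2$ to $L^2(\Rm\times\Sm)$; for the right hand side this follows from Plancherel's theorem in polar coordinates. Replacing $u$ by $\bar u$ conjugates each side and changes $\nu$ to $-\nu$. By Lemma \ref{dense} we may thus assume $u=v_a$. Then \eqref{poisson} gives
\[
 F(\nu,\theta)=iK(\sgn\nu-1)\,e^{-|\nu|-i\nu a\cdot\theta}.
\]
Comparing with \eqref{euler}, we see that both sides vanish for $\nu>0$ and equal $2\pi\gamma\,|\nu|^\mu e^{-|\nu|-i\nu a\cdot\theta}$ for $\nu<0$. The second identity follows from the first one and Theorem \ref{main}, since $(i\sgn\nu)^{d-1}(-i\nu)^\mu=(i\nu)^\mu$.
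\end{proof}

\subsection{Proof of Proposition \ref{nonrad}}

We use the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{H1}: a tempered distribution on $\Rm^n$ is supported in $\{|x|\leq R\}$ if and only if its Fourier transform extends to an entire function $\Phi$ on $\mathbb{C}^n$ such that, for some constants $C$ and $M$,
\begin{equation}\label{PW}
 |\Phi(\zeta)|\leq C(1+|\zeta|)^Me^{R|\operatorname{Im}\zeta|}.
\end{equation}

\paragraph{Necessity} Let $u$ be radial and $R$-weakly non-radiative. Then $F$ and $G_\pm$ do not depend on $\theta$, and $G_\pm(s)=0$ for $s>R$ by \eqref{exterior}. With $\alpha=2d-\mu>0$, Lemma \ref{fourier} gives
\begin{equation}\label{twosides}
 \frac{(-1)^d}{2(2\pi)^\mu}\,\nu^{2d}F(\nu)=(-i\nu)^\alpha\,\hat G_-(\nu)=(i\nu)^\alpha\,\hat G_+(-\nu).
\end{equation}
The multiplier $(-i\nu)^\alpha$ sends $L^2$ functions supported in $(-\infty,R]$ to distributions supported there. Indeed, it is the limit as $h\to0^+$ of the multipliers $h^{-\alpha}(1-e^{ih\nu})^\alpha$. These are bounded by $|\nu|^\alpha$, and by the binomial series they are absolutely convergent sums of translations to the left. In the same way $(i\nu)^\alpha$ preserves support in $[-R,\infty)$. Hence \eqref{twosides} is the Fourier transform of a distribution supported in $[-R,R]$, and $\nu^{2d}F(\nu)$ extends to an entire function satisfying \eqref{PW}.

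The even and odd parts of $F$ are $\hat u_1(\nu\theta)$ and $(i\nu)^{-1}\widehat{\Delta u_0}(\nu\theta)$. Therefore the Fourier transforms of $\Delta^{d+1}u_0$ and $\Delta^{d+1}u_1$ each have the form $\Phi(|\xi|)$, where $\Phi$ is an even entire function of one variable satisfying \eqref{PW}. Since $\Phi$ is even, $\Phi(\sqrt{\zeta\cdot\zeta})$ is entire on $\mathbb{C}^d$. It also satisfies \eqref{PW}, because $z^2=\zeta\cdot\zeta$ implies $|z|\leq|\zeta|$ and
\[
 2|\operatorname{Im}z|^2=|z|^2-\operatorname{Re}(z^2)\leq|\zeta|^2-\operatorname{Re}(\zeta\cdot\zeta)=2|\operatorname{Im}\zeta|^2 .
\]
We conclude that $\Delta^{d+1}u_0=\Delta^{d+1}u_1=0$ for $|x|>R$.

For radial functions this is an Euler differential equation. Since $\Delta r^m=m(m+d-2)r^{m-2}$, its exponents are $2k-2$ and $2k-d$ with $1\leq k\leq d+1$. Repeated exponents, and hence logarithms, occur only among the nonnegative ones. Apart from an additive constant in $u_0$, finite energy excludes all terms with a nonnegative exponent. It allows a negative power $r^{2k-d}$ in $u_0$ only if $4k<d+2$, and in $u_1$ only if $4k<d$. This is the list in Proposition \ref{nonrad}.

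\paragraph{Sufficiency} Here we argue as in \cite{LSW}. Suppose that for $r>R$ the data agree with a linear combination $(f,g)$ of the listed pairs. The series
\[
 \sum_{j\geq0}\left(\frac{t^{2j}}{(2j)!}\Delta^jf+\frac{t^{2j+1}}{(2j+1)!}\Delta^jg\right),\qquad r>0,
\]
terminates because $\Delta r^{2-d}=0$, and it solves the wave equation. By finite speed of propagation it equals $u$ in the region $r>R+|t|$. Counting degrees we get $|\nabla_{x,t}u|\lesssim r^{-(d+1)/2}$ there. Thus the energy in this region is $O((R+|t|)^{-1})$ and tends to zero. \qed

\end{document}
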